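# An elementary proof of the $\Omega(\varepsilon^{-1/4})$ menu-size lower bound for two i.i.d. goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonczarowski proved that selling two i.i.d. goods to an additive buyer, to within $\varepsilon$ of the optimal revenue, can require a menu of size $\Omega(\varepsilon^{-1/4})$. His proof builds on an optimal transport plan due to Daskalakis, Deckelbaum and Tzamos. We give a short proof from the definitions. For a suitable piecewise-linear density, one integration by parts writes the revenue loss of any mechanism as a sum of three nonnegative terms. One term measures how far the buyer's utility, along one edge of the type space, is from a fixed strictly convex function. A small menu cannot make this term small.

## 1. Background and result

A buyer has additive values $(x,y)\in[0,1]^2$ for two goods, drawn independently from a distribution $F$. A *mechanism* $M$ assigns to each type an outcome $(q_1,q_2,p)\in[0,1]^2\times\mathbb R$, consisting of two allocation probabilities and a price. Its *menu* is the set of its outcomes, and its *menu size* is their number. Each type's outcome must maximize $q_1x+q_2y-p$ over the menu, and this maximum, $u(x,y)$, must be nonnegative. Let $\operatorname{Rev}(M)$ be the expected price, and let $\operatorname{OPT}$ be its supremum over all mechanisms.

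**Previous results.** Hart and Nisan [5] showed that menu size $O(\varepsilon^{-4})$ always suffices to earn $\operatorname{OPT}-\varepsilon$. Daskalakis, Deckelbaum and Tzamos [1, 2] developed an optimal-transport duality for the problem. They used it to show that exact optimality requires an infinite menu when $F=\mathrm{Beta}(1,2)$. Lahr, Niemeyer and Pycia [6] recently showed that infinite menus are needed for generic joint distributions.

Gonczarowski [4, Theorem 2] proved that there are a fixed $F$ on $[0,1]$ and a function $C(\varepsilon)=\Omega(\varepsilon^{-1/4})$ such that, for every $\varepsilon>0$, every mechanism of menu size at most $C(\varepsilon)$ earns less than $\operatorname{OPT}-\varepsilon$. His proof is the only one I know of. It imports from [2] the duality framework, the optimal mechanism for $\mathrm{Beta}(1,2)$, and the optimal transport plan. It then bounds the violation of complementary slackness along a contour line of the allocation rule.

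We prove the same theorem, with an explicit constant.

**Theorem.** *Let $F$ have density $\frac87f$, where*
$$
f(x)=\begin{cases}1-x,&0\le x\le\frac12,\\ 1,&\frac12<x\le1.\end{cases}
$$
*Every mechanism $M$ with menu size $m$ satisfies*
$$
\operatorname{Rev}(M)<\operatorname{OPT}-(288m)^{-4}.
$$
*Hence, for every $\varepsilon>0$, menu size at most $C(\varepsilon)=\varepsilon^{-1/4}/288$ implies $\operatorname{Rev}(M)<\operatorname{OPT}-\varepsilon$.*

**What is new.** The new ingredients are this distribution and the resulting exact formula (6) for the revenue loss. They replace the duality framework, the transport plan and the contour line. The whole proof is Section 2, including the determination of the optimal mechanism, and it cites no result from mechanism design.

Two optional appendices follow. The first shows that the exponent $1/4$ is exact for this $F$. The second gives a self-contained proof for the distribution $\mathrm{Beta}(1,2)$ used in [4].

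**Borrowed ideas.** Expressing revenue through the buyer's utility and integrating by parts is classical [7, 8, 10]. Menus whose nonempty options each give one good with certainty appear in [2, 3, 9]. The idea that the exponent comes from approximating a curve by line segments is from [4].

## 2. Proof of the theorem

Fix a mechanism. Its utility $u$ is a maximum of affine functions with slopes in $[0,1]^2$. So $u$ is convex and 1-Lipschitz in each variable. Wherever $u$ is differentiable, hence almost everywhere, its gradient is $(q_1,q_2)$ and the price is $xu_x+yu_y-u$.

Put
$$
v(x,y)=\tfrac12\big(u(x,y)+u(y,x)\big),\qquad t(x)=v(x,1).
$$
Since the two values are i.i.d.,
$$
\operatorname{Rev}(M)=\mathbb E[xv_x+yv_y-v]=2\,\mathbb E\big[yv_y-\tfrac12v\big].\tag{1}
$$
We also have
$$
v(x,y)\ge0\qquad\text{and}\qquad v(x,y)\ge t(x)+y-1.\tag{2}
$$

### Step 1. Integrate by parts

Let $\kappa$ be the positive measure with density $\frac12(3-5y)$ on $[0,\frac12)$, an atom of mass $\frac14$ at $\frac12$, and density $\frac32$ on $(\frac12,1]$. Note that $\kappa([\frac12,1])=1$. Integrating (1) by parts in $y$, on each half of $[0,1]$, gives
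$$
\tfrac{49}{128}\operatorname{Rev}(M)=\int_0^1f(x)\Big(t(x)-\int v(x,y)\,d\kappa(y)\Big)dx.\tag{3}
$$

Split the double integral into four quadrants, counting the line $y=\frac12$ with the two diagonal ones. As $v$ is symmetric, the lower right quadrant can be reflected onto the upper left one. Their combined weight is $\frac12(3-5x)+\frac32(1-x)=3-4x$. So, with
$$
g(x)=\frac{1-x}{3-4x}\qquad(0\le x\le\tfrac12),
$$
equation (3) becomes
$$
\tfrac{49}{128}\operatorname{Rev}(M)=K-A-B-\int_0^{1/2}(3-4x)D(x)\,dx,\tag{4}
$$
where
$$
\begin{aligned}
A&=\int_0^{1/2}(1-x)\int_{[0,1/2]}v(x,y)\,d\kappa(y)\,dx,\\
B&=\int_{1/2}^1\int_{[1/2,1]}\big(v(x,y)-t(x)+1-y\big)\,d\kappa(y)\,dx,\\
D(x)&=\int_{1/2}^1v(x,y)\,dy-g(x)t(x)+\tfrac12g(x)^2.
\end{aligned}
$$
The constant
$$
K=\tfrac12\int_{[1/2,1]}(1-y)\,d\kappa(y)+\tfrac12\int_0^{1/2}(3-4x)g(x)^2\,dx
$$
cancels the terms $1-y$ and $\frac12g^2$ inserted in $B$ and $D$. It does not depend on $M$.

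For later use, $g$ increases from $\frac13$ to $\frac12$, with
$$
g'=(3-4x)^{-2}\le1,\qquad g''=8(3-4x)^{-3}>\tfrac14.
$$

### Step 2. The three terms are nonnegative

By (2), $A\ge0$ and $B\ge0$. Also by (2), for every $z\in[0,\frac12]$,
$$
\int_{1/2}^1v(x,y)\,dy\ \ge\ \int_{1-z}^1\big(t(x)+y-1\big)\,dy=z\,t(x)-\tfrac12z^2.
$$
Taking $z=g(x)+e$ gives
$$
D(x)\ge e\,\big(t(x)-g(x)\big)-\tfrac12e^2\qquad\text{whenever }0\le g(x)+e\le\tfrac12.\tag{5}
$$
The choice $e=0$ shows that $D\ge0$.

### Step 3. One mechanism makes all three vanish

Extend $g$ to $[\frac12,1]$ by its tangent at $\frac12$, namely $g(x)=x$. Then $g$ is convex with slopes in $[0,1]$, and it is the maximum of its tangent lines.

For each tangent line $\alpha x+\beta$, offer the allocations $(\alpha,1)$ and $(1,\alpha)$ at price $1-\beta$. Also offer nothing at price $0$. The buyer's utility is the symmetric function
$$
v(x,y)=\max\{0,\ g(x)+y-1,\ g(y)+x-1\}.
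$$
Since $g(x)-x$ is nonincreasing, this equals $\max\{0,\,g(x)+y-1\}$ when $x\le y$. Therefore:

- On $[0,\frac12]^2$ we have $v=0$, so $A=0$.
- On $[\frac12,1]^2$ we have $v=x+y-1$, so $B=0$.
- For $x\le\frac12$ we have $t=g$ and $\int_{1/2}^1v\,dy=\frac12g^2$, so $D=0$.

By (4) and Step 2, this mechanism is optimal and $\operatorname{OPT}=\frac{128}{49}K$. Thus every mechanism satisfies
$$
\operatorname{OPT}-\operatorname{Rev}(M)=\frac{128}{49}\Big(A+B+\int_0^{1/2}(3-4x)D(x)\,dx\Big).\tag{6}
$$

### Step 4. A small menu keeps $t$ away from $g$

**Lemma.** *Let $\gamma''\ge\frac14$ on $[0,b]$, and let $\tau$ be piecewise affine with fewer than $2m$ kinks. Then $|\gamma-\tau|\ge\delta:=\big(\frac{b}{36m}\big)^2$ on a subset of $[0,b]$ of measure at least $b/9$.*

*Proof.* Cut $[0,b]$ into $3m$ intervals of length $3h$, where $h=b/(9m)$. On at least $m$ of them, $\tau$ is affine. For $x$ in the first third of such an interval, $d=\gamma-\tau$ has the same second difference as $\gamma$, so
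$$
d(x)-2d(x+h)+d(x+2h)\ge h^2/4=4\delta.
$$
Hence $|d|\ge\delta$ at one of the three points. Integrating over $x$ shows that $|d|\ge\delta$ on a set of measure at least $h$ in each such interval. The total is at least $mh=b/9$. ∎

Now let $M$ have menu size $m$. Each of $u(x,1)$ and $u(1,x)$ is a maximum of $m$ affine functions, so their average $t$ has fewer than $2m$ kinks. By the lemma, $|t-g|\ge\delta=(144m)^{-2}$ on a subset of $[0,\frac14]$ of measure at least $\frac1{36}$.

On $[0,\frac14]$ we have $\frac13\le g\le\frac38$, so (5) applies with $e=\pm\delta$. Choosing the sign of $t-g$ gives $D\ge\delta^2/2$ on that subset. Since $3-4x\ge2$ there, (6) yields
$$
\operatorname{OPT}-\operatorname{Rev}(M)\ \ge\ \frac{128}{49}\cdot\frac1{36}\cdot2\cdot\frac{\delta^2}2\ >\ \frac{\delta^2}{16}=(288m)^{-4}.
$$
This proves the theorem. ∎

**Why this density.** The flat upper half makes the loss on each vertical segment quadratic. The sloping lower half makes its minimizer $g$ curved; indeed, $1-g$ solves the first-order equation in [3, Theorem 1]. The constants are chosen so that $g(\frac12)=\frac12$ and $\kappa([\frac12,1])=1$. The bundle is then sold exactly on a square, where optimality is just the inequality $B\ge0$. In [3], by comparison, the bundle region is the most technical part of the argument and is handled by max-flow min-cut.

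## Appendix A. The exponent is exact for this distribution

**Proposition A.** *For the distribution of the theorem and every integer $k\ge1$, some mechanism of menu size at most $2k+2$ earns at least $\operatorname{OPT}-\frac4{49}k^{-4}$.*

*Proof.* Let $g_k$ interpolate $g$ linearly at the points $j/(2k)$ for $0\le j\le k$, and let $g_k(x)=x$ on $[\frac12,1]$. This function is convex with slopes in $[0,1]$. Apply the construction of Step 3 to its $k+1$ affine pieces. The menu consists of $2k$ lotteries, the bundle and the empty outcome.

As in Step 3, $A=B=0$, and now $D=\frac12(g_k-g)^2$. Since $g''\le8$ on $[0,\frac12]$, the interpolation error is at most $(2k)^{-2}$. Since $\int_0^{1/2}(3-4x)\,dx=1$, formula (6) bounds the loss by $\frac{128}{49}\cdot\frac12(2k)^{-4}=\frac4{49}k^{-4}$. ∎

So the menu size needed for this $F$ is $\Theta(\varepsilon^{-1/4})$.

## Appendix B. The distribution Beta(1,2)

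The smooth distribution used in [4] can also be handled directly. The only substantial extra work is in the bundle region.

**Proposition B.** *Let $F$ have density $2(1-x)$. There is $c>0$ such that every mechanism of menu size $m$ earns less than $\operatorname{OPT}-c\,m^{-4}$.*

*Proof.* Integrating the middle expression of (1) by parts and using symmetry gives
$$
\operatorname{Rev}(M)=8\int_0^1\!\int_x^1v\,w\,dy\,dx,\qquad w(x,y)=4x+4y-5xy-3.
$$
Define
$$
W(x,y)=\int_y^1w(x,z)\,dz=\tfrac12(1-y)\big((4-5x)y-(2-3x)\big),\qquad\sigma(x)=\frac{2-3x}{4-5x}.
$$
On $[0,\frac25]$, the function $\sigma$ decreases from $\frac12$ to $\frac25$, with $\sigma'\ge-\frac12$ and $\sigma''<-\frac14$. We use two sign facts.

1. We have $w\le0$ on $[0,\frac35]^2$ and $w\le-\frac15$ on $[0,\frac25]\times[0,\frac35]$. Since $w$ is affine in each variable, it suffices to check the corners.
2. For $x\le\frac25$ and $y<1$, $W$ has the sign of $y-\sigma(x)$. For $\frac25\le x\le y$, we have $W\ge0$, because its last factor is affine in $y$ and equals $(1-x)(5x-2)$ at $y=x$ and $2(1-x)$ at $y=1$.

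*Reduction to one variable.* Put $r=r(x)=\max\{x,\frac35\}$ and $s(x)=r-v(x,r)$. For fixed $x$, the function $\psi(y)=v(x,y)-(y-s(x))_+$ is nonnegative for $y\le r$, zero at $r$, and nonincreasing for $y\ge r$. By the sign facts,
$$
\int_x^1\psi w\,dy=\int_x^r\psi w\,dy+\int_r^1\psi'W\,dy\le0.
$$
Hence
$$
\operatorname{Rev}(M)\le8\int_0^1\Phi_x(s(x))\,dx,\qquad\text{where }\ \Phi_x(z)=\int_x^1(y-z)_+\,w(x,y)\,dy.
$$
Here $\Phi_x'(z)=-W(x,\max\{x,z\})$ for $z\le1$. By fact 1, $\Phi_x$ is concave on $(-\infty,r]$, an interval that contains $s(x)$.

*A competing mechanism.* For $a\in[0,\frac25]$, let $s_a=\sigma$ on $[0,a]$ and $s_a(x)=\sigma(a)+a-x$ on $[a,1]$. Then $1-s_a$ is convex with slopes in $[0,1]$. Applying the construction of Step 3 to it gives a mechanism with revenue $8\int_0^1\Phi_x(s_a(x))\,dx$.

Let $\ell_a(x)=\Phi_x'(s_a(x))$. By fact 2, $\ell_a$ is zero on $[0,a]$, nonnegative on $[a,\frac25]$, and nonpositive on $[\frac25,1]$. Its integral is continuous in $a$, and
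$$
\int_0^1\ell_0=-\tfrac12\iint_{x+y\ge1/2}w=\tfrac{11}{768}>0,\qquad
\int_0^1\ell_{2/5}=-\int_{2/5}^1W(x,x)\,dx<0.
$$
Fix $a\in(0,\frac25)$ with $\int_0^1\ell_a=0$. This choice does not depend on $M$.

*Comparison.* The function $x+y-v(x,y)$ is nondecreasing in both variables, so $d=s-s_a$ is nondecreasing on $[a,1]$. The signs of $\ell_a$ then give
$$
\int_0^1\ell_a\,d=\int_0^1\ell_a\cdot\big(d-d(\tfrac25)\big)\le0.
$$
Consequently
$$
\operatorname{OPT}-\operatorname{Rev}(M)\ge8\int_0^1G(x)\,dx,\qquad G(x)=\Phi_x(s_a(x))+\ell_a(x)d(x)-\Phi_x(s(x)).
$$
The quantity $G$ is the gap between a concave function and one of its tangent lines. This gap is nonnegative, and it is nondecreasing as one moves away from the point of tangency.

Let $b=\min\{a,\frac14\}$. On $[0,b]$, the function $s(x)=\frac35-v(x,\frac35)$ has fewer than $2m$ kinks. The lemma, applied to $-\sigma$ and $-s$, gives $|d|\ge\delta=\big(\frac b{36m}\big)^2$ on a subset of $[0,b]$ of measure at least $b/9$.

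For $x\le b$, fact 1 gives $\Phi_x''\le-\frac15$ within distance $\frac1{10}$ of $\sigma(x)$. So $G\ge\delta^2/10$ on that subset. The loss is therefore at least $8\cdot\frac b9\cdot\frac{\delta^2}{10}$, which is a positive constant times $m^{-4}$. ∎
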